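# The tail of a time-delayed nonlocal response decides whether traveling localized structures are stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which weak time-delayed nonlocal responses stabilize traveling localized structures in the generic bistable model. For a kernel of one sign, and apart from one borderline decay rate, stable structures exist if and only if the response is negative and decays more slowly than the tail of a front. No regularity of the kernel is needed. For faster decay, which includes every fixed Gaussian or bounded-support kernel, all localized structures are unstable at weak coupling. We also prove a front interaction law with explicit coefficients and a controlled error, and apply it to exponential, Lorentzian and Raman kernels.

---

Extended systems with two stable uniform states support fronts, and a pair of fronts encloses a localized structure (LS). In a scalar equation with local coupling the fronts attract through their exponential tails [1], and the LS is unstable. Nonlocal coupling can change this. Symmetric kernels may make the tails oscillate, so that fronts lock [2]. Slowly decaying kernels exert a force of their own, which led to the distinction between weak and strong nonlocality [3]. References [2,3] rely on formal expansions, spatial eigenvalues and simulations. A mathematical reduction for symmetric, rapidly decaying kernels is given in [4].

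In optical cavities the coordinate is a fast time, and the nonlocal Raman response is one-sided. Clerc, Coulibaly and Tlidi [5] found that a one-sided response produces traveling LS in a generic bistable model. They formally derived an interaction law for an exponential kernel, and stated that the mechanism extends to Gaussian, Lorentzian and bounded-support kernels. Later work developed the idea for Kerr resonators [6], where Raman-assisted LS have been observed [7]. To our knowledge, neither a stability proof nor a criterion on the kernel has been published for this model.

In this letter we give both. We construct two-front LS for every small integrable kernel and prove their interaction law. We then show that a single exponential moment of the kernel decides whether stable LS exist. The negative half of this criterion covers all LS, whatever their shape. It shows that the statement of [5] on Gaussian and bounded-support kernels can hold only above a finite coupling strength, which we estimate.

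The model of [5] is

$$
\partial_tu=\eta+\mu u-u^3+D\,\partial_{\tau\tau}u+\int_{-\infty}^{\tau}\chi(\tau-\tau')u(\tau')\,d\tau', \tag{1}
$$

with $\mu,D>0$. We assume only that $\chi\in L^1(0,\infty)$ and that $\mu_*=\mu+\int\chi$ is positive. Put $\kappa=\sqrt{2\mu_*/D}$ and $x=\kappa\tau$, and measure $u$ in units of $\sqrt{\mu_*}$ and $t$ in units of $1/(2\mu_*)$. Then

$$
\partial_tu=u''+h+f(u)+\mathcal Ju,\qquad f(u)=\tfrac12(u-u^3),\qquad \mathcal Ju=J*u-ju. \tag{2}
$$

Here $h=\eta/(2\mu_*^{3/2})$, $J(s)=\chi(s/\kappa)/(2\mu_*\kappa)$ for $s>0$, $J(s)=0$ for $s<0$, and $j=\int J$. The system is bistable for $|h|<h_c=1/(3\sqrt3)$. For $J=0$ and $h=0$ it has the front $\Phi(x)=\tanh(x/2)$, whose tails decay at rate 1. We write

$$
\|J\|=\int|J|,\qquad M_\beta=\int_0^\infty|J(s)|e^{\beta s}ds\in[0,\infty].
$$

An LS is a nonconstant solution $u(x-ct)$ that tends to the same stable uniform state $u_b$ at $\pm\infty$. It is *stable* if, in the moving frame and the supremum norm, it is Lyapunov stable and every nearby solution converges to a translate of it. Its linearization

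$$
L=\partial_x^2+c\,\partial_x+f'(u)+\mathcal J
$$

is sectorial on bounded uniformly continuous functions. We use two standard facts [8, Sec. 5.1]. The LS is exponentially stable if $0$ is a simple eigenvalue of $L$ and the remaining spectrum lies strictly to the left of the imaginary axis. It is unstable if $L$ has a positive eigenvalue.

**Theorem 1.**

1. Let $0<\beta<1$. There is $\varepsilon>0$ such that, if $J\le0$, $\|J\|\le\varepsilon$ and $M_\beta\ge1$, then Eq. (2) has a stable LS for every $h$ in an open interval contained in $|h|\le C\|J\|$.
2. Let $\beta>1$ and $h_0<h_c$. There is $\varepsilon>0$ such that, if $M_\beta\le\varepsilon$ and $|h|\le h_0$, then every LS has a positive eigenvalue. Here $J$ may change sign.
3. If $J\ge0$, of any size, no LS is stable.

**Corollary.** Let $\chi=\gamma K$ with $K\ge0$ and $\int K=1$. Put $\sigma=\sup\{a:\int Ke^{a\tau}d\tau<\infty\}$, and assume $\sigma\ne\sqrt{2\mu/D}$. Fix $0<\eta_0<2(\mu/3)^{3/2}$. For all sufficiently small $|\gamma|$, Eq. (1) has a stable LS for some $|\eta|\le\eta_0$ if and only if

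$$
\gamma<0\quad\text{and}\quad\sigma<\sqrt{2\mu/D}.
$$

Indeed, $\kappa\to\sqrt{2\mu/D}$ as $\gamma\to0$. Hence $M_\beta=\infty$ for some $\beta<1$ when $\sigma$ is below this value, and $M_\beta=O(\gamma)$ for some $\beta>1$ when it is above.

We begin with the superposition of two fronts at distance $d$,

$$
S=\Phi(x)-\Phi(x-d)-1,\qquad r:=S''+f(S)=-\frac{3(S+1)^2}{e^d-1}. \tag{3}
$$

Let $p=\Phi'$, so that $\int p=2$ and $\int p^2=2/3$. Define

$$
Q(s)=\int p(x)\Phi(x+s)\,dx=\frac{2(\sinh s-s)}{\cosh s-1},\qquad R=Q'=p*p,\qquad m(x)=\int_x^{x+1}|J|.
$$

Fix $0<b<1$ and $C_0\ge1$. A positive nonincreasing function $W$ on $[0,\infty)$ is a *$\theta$-envelope* of $J$ if, for $0\le x\le y$,

$$
\begin{gathered}
\|J\|\le W(0)\le\theta,\qquad m(x)\le W(x)\le C_0e^{b(y-x)}W(y),\\
\int_0^x|J(s)|W(x-s)\,ds\le\theta W(x).
\end{gathered} \tag{4}
$$

Below, $o(1)$ tends to zero with $\|J\|$, $1/d$ and, where an envelope is used, $\theta$. It is uniform in $J$ and $W$ for fixed $b$ and $C_0$.

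**Theorem 2.** For all small $\|J\|$ and large $d$, Eq. (2) has an LS $u_d$ that vanishes at $0$ and $d$, with field $h(d)$ and speed $c(d)$. It is $C^1$ in $d$, $h(\infty)=0$, and

$$
\|u_d-S\|_{C^2}+|h|+|c|\le C(\|J\|+e^{-d}).
$$

The speed is

$$
c=\frac{\int J(s)[2Q(s)-Q(s+d)-Q(s-d)]\,ds}{4/3-2R(d)}+O(\|J\|^2+e^{-2d}). \tag{5}
$$

The spectrum of $L$ in $\operatorname{Re}z\ge-1/2$ consists, with multiplicity, of $0$ and

$$
\lambda=-6(1+o(1))\,h'(d). \tag{6}
$$

Thus $u_d$ is stable if $h'(d)>0$ and unstable if $h'(d)<0$. For every $\theta$-envelope $W$,

$$
h'(d)=-4e^{-d}-\tfrac14(J*R)(d)+o\big(e^{-d}+W(d)\big). \tag{7}
$$

*Proof.* We allow a jump of the derivative at each front and then remove it, a variant of Lin's method [9]. Put $x_1=0$, $x_2=d$, $p_i=p(\cdot-x_i)$ and $\delta=\|J\|+e^{-d/2}$. Let $[v]_i$ be the jump of $v'$ at $x_i$, and $\langle\cdot,\cdot\rangle$ the $L^2$ pairing.

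*(a) The reference problem.* Let $H=\partial_x^2+q_0$, where

$$
q_0=-1+3p\big(\min_i|x-x_i|\big)=f'(S)+O(e^{-d/2}).
$$

The single-front operator $H_0=\partial_x^2-1+3p$ annihilates $p$ and $Y=\frac12p\int_0^xp^{-2}$. We have $Y(0)=0$ and $Y'(0)=1$. For $x\ge0$, both $Y$ and $Y'$ equal $\frac18e^x(1+O(e^{-x}))$.

Continue $Y$ from $[0,d/2]$ to $[0,d]$ as a solution $Y_d$ of $HY_d=0$. Since $q_0+1$ is bounded in $L^1$, Gronwall's inequality gives $|Y_d|+|Y_d'|\le Ce^x$. The Wronskian of $Y_d(x)$ and $Y_d(d-x)$ is

$$
Y_d(d)=2Y(d/2)Y'(d/2)=\tfrac1{32}e^d\big(1+O(e^{-d/2})\big).
$$

Let $G$ be the inverse of $-H$ with zero values at $x_1,x_2$. Its kernel is built from these two solutions on $(0,d)$, and from $Y$ and $p$ on the outer intervals. Hence

$$
|G(x,y)|+|\partial_xG(x,y)|\le Ce^{-|x-y|}. \tag{8}
$$

Let $\varphi_1$ equal $2p$ for $x\le0$, $Y_d(d-x)/Y_d(d)$ on $[0,d]$, and $0$ for $x\ge d$. Put $\varphi_2(x)=\varphi_1(d-x)$. These functions and their derivatives are $O(e^{-|x-x_i|})$. On $[0,d/2]$, $\varphi_1-2p$ is an $O(e^{-d})$ multiple of $Y$. So $\varphi_i-2p_i\to0$ uniformly and all $[\varphi_i]_k$ are $O(e^{-d})$. Moreover,

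$$
[\varphi_1]_2=[\varphi_2]_1=32e^{-d}\big(1+O(e^{-d/2})\big),\qquad [Gg]_i=\langle\varphi_i,g\rangle, \tag{9}
$$

the last identity by integration by parts.

*(b) Existence and speed.* Consider $Hw+h+cS'=g$ with prescribed values $w(x_i)$ and unknowns $(w,h,c)$. Its solution is

$$
w=\sum_i w(x_i)\varphi_i+G(h+cS'-g),
$$

with $h,c$ chosen to cancel both jumps. Since

$$
\langle\varphi_{1,2},h+cS'\rangle=4h\pm\tfrac43c+o(|h|+|c|), \tag{10}
$$

this problem is uniquely solvable, with bounds uniform in $d$.

For $u=S+w$, the profile equation has this form with $w(x_i)=-S(x_i)=O(e^{-d})$ and

$$
g=-r-\mathcal JS-(f'(S)-q_0)w-cw'-\mathcal Jw+O(w^2).
$$

The contraction principle, applied among functions with equal limits at $\pm\infty$, gives $u_d$ and the stated bound. The implicit function theorem gives the $C^1$ dependence.

To obtain (5), pair the profile equation with $S'=p_1-p_2$. We have $\langle S',1\rangle=\langle S',r\rangle=0$ and $(\partial_x^2+f'(S))S'=r'$, with $\|r'\|_{L^1}=O(e^{-d})$. Therefore

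$$
c\langle S',S'\rangle=-\langle S',\mathcal JS\rangle+O(\|J\|^2+e^{-2d}),
$$

which is (5).

Next let $d\to\infty$ along a subsequence on which $h$, $c$, $u_d$ and $-u_d(\cdot+d)$ converge, the last two locally. The two limit profiles vanish at $0$ and lie within $C\|J\|$ of $\Phi$. They have the same speed and opposite fields $\pm h_\infty$. Their difference $v$ satisfies $H_0v+2h_\infty=O(\|J\|\,\|v\|_{C^1})$. Pairing with $p$ gives $|h_\infty|\le C\|J\|\,\|v\|_{C^1}$. The half-line Green function gives $\|v\|_{C^1}\le C|h_\infty|$. Hence $h_\infty=0$.

*(c) Spectrum.* Write $L=H+B+J*$, where $B$ is a first-order differential operator with coefficients $O(\delta)$. The operator $H_0$ has the simple eigenvalue $0$, and its remaining spectrum lies in $(-\infty,-3/4]$. Let $H_i$ be its translate to $x_i$.

Choose a partition of unity $\zeta_1+\zeta_2=1$ with transition inside $[0.4d,0.6d]$. Choose cutoffs $\tilde\zeta_i$ that equal $1$ on the support of $\zeta_i$, vanish within $0.2d$ of the other front and beyond it, and have derivatives $O(1/d)$. Uniformly on $\{\operatorname{Re}z\ge-1/2,\ |z|\ge1/4\}$,

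$$
(z-L)\sum_i\tilde\zeta_i(z-H_i)^{-1}\zeta_i=I+o(1).
$$

So $z-L$ is onto throughout this connected set. It is invertible for large $z$, and hence on the whole set. Integration over $|z|=1/4$ gives the spectral projection

$$
P=\tfrac32\sum_ip_i\langle p_i,\cdot\rangle+o(1),
$$

which therefore has rank two.

Its range contains the zero mode $u_d'=p_1-p_2+o(1)$. Let $\lambda$ be the other eigenvalue, and let $\psi=\psi\circ P$ be the nonzero functional that annihilates $u_d'$. Then $\psi\circ L=\lambda\psi$, and we may normalize $\psi=\langle p_1+p_2,\cdot\rangle+o(1)$.

The function $v=\partial_du_d$ satisfies

$$
Lv+h'+c'u_d'=0,\qquad v(0)=0,\qquad v(d)=-u_d'(d)=\tfrac12+o(1). \tag{11}
$$

The linear problem in (b) gives $v=p_2+o(1)$. Applying $\psi$ to (11) gives $(\frac23+o(1))\lambda=-(4+o(1))h'$, which is (6).

*(d) The interaction law.* Define $\phi_i=\varphi_i+G(B+J*)\phi_i$ by the Neumann series, and put $E_{ki}=[\phi_i]_k$. The zero mode $u_d'=u_d'(0)\phi_1+u_d'(d)\phi_2$ has no jump at $d$, so $E_{22}=(1+o(1))E_{21}$.

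The solution of (11) has no jumps either. By (9) and (10), this gives $4h'+\frac43c'=-\frac12E_{12}$ and $4h'-\frac43c'=-\frac12E_{22}$, up to errors $o(|h'|+|c'|+|E_{12}|+|E_{22}|)$. Thus

$$
h'=-\tfrac1{16}(E_{12}+E_{21})+o(|E_{12}|+|E_{21}|). \tag{12}
$$

Fix $b<b'<1$. We use weighted supremum norms of a function and its derivative.

Since $J$ is one-sided, $\phi_2$ vanishes for $x\le0$ and its equation closes on $[0,d]$. For the increasing weights $e^{b'(x-d)}$ and $e^{x-d}$, the operator $B+J*$ has norm $O(\delta)$. By (8), $G$ has norm $O(1)$ for the first weight and $O(d)$ for the second. Insert these bounds in

$$
E_{12}=[\varphi_2]_1+\langle\varphi_1,(B+J*)\phi_2\rangle.
$$

If $d\le\|J\|^{-1/2}$, then $\delta d=o(1)$, and the second weight gives $E_{12}=32e^{-d}(1+o(1))$. Otherwise the first weight and (4) give

$$
|E_{12}|+e^{-d}\le Ce^{-b'd}\le Cd^2W(0)e^{-b'd}=o(W(d)).
$$

In both cases,

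$$
E_{12}=32e^{-d}+o\big(e^{-d}+W(d)\big). \tag{13}
$$

For $E_{21}$, write $\phi_1=\hat\phi+\xi$, where $\hat\phi=\varphi_1+GB\hat\phi$ involves no convolution. The reflected argument shows that $[\hat\phi]_2$ also obeys (13). It also gives $\hat\phi=2p_1+o(1)e^{-b'|x|}$. The remainder solves

$$
\xi=G\big[(B+J*)\xi+J*\hat\phi\big].
$$

Extend $W$ to $x<0$ by $W(0)e^{bx}$. Then $W(x)\le C_0e^{b|x-y|}W(y)$ for all $x,y$, so $G$ is bounded for the weight $W$. Summing over unit intervals and using (4), we find

$$
|J|*e^{-b'|\cdot|}\le CW,\qquad |J|*W\le C\theta W.
$$

Hence $|\xi|+|\xi'|\le CW$. By (9),

$$
[\xi]_2=\langle\varphi_2,J*\hat\phi\rangle+O(\delta+\theta)W(d)=4(J*R)(d)+o(W(d)).
$$

Together with (12) and (13), this proves (7). ∎

We first apply the law to the exponential kernel of [5], normalized as $J=j\alpha e^{-\alpha s}$, with $j<0$ and $0<\alpha<1$. The function $W=|j|e^{-\alpha\min(x,d)}$ is an envelope with $\theta=|j|(1+d)$. Also,

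$$
A(z):=\frac14\int R(y)e^{zy}dy=\Big(\frac{\pi z}{\sin\pi z}\Big)^2,\qquad|\operatorname{Re}z|<1.
$$

For $d\to\infty$ with $|j|d\to0$, Eq. (7) therefore gives

$$
h(d)=4e^{-d}-|j|A(\alpha)e^{-\alpha d}+o\big(e^{-d}+|j|e^{-\alpha d}\big), \tag{14}
$$

together with the corresponding formula for $h'$. To obtain (14), integrate (7) over $[d,3d]$ and use $h(\infty)=0$. The integral beyond $3d$ is negligible, because $|j|e^{-\alpha x/2}$ is an envelope with $\theta=2|j|$.

The branch turns, and passes from unstable to stable, at

$$
d_*=\frac{1}{1-\alpha}\ln\frac{4}{\alpha A(\alpha)|j|}+o(1),\qquad
h_*\sim-\frac{4(1-\alpha)}{\alpha}\Big(\frac{\alpha A(\alpha)|j|}{4}\Big)^{1/(1-\alpha)}.
$$

Beyond the turning point, (14) determines the stable width, and (5) gives the speed $c\sim\frac32\int JQ<0$. The coefficient $A(\alpha)$ diverges at the threshold $\alpha=1$, whereas the corresponding coefficient in [5] is finite for all $\alpha$.

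For the Lorentzian $J=2j\ell/[\pi(\ell^2+s^2)]$, the envelope $C|j|(1+x)^{-2}$ has $\theta=O(|j|)$. Hence, for all large $d$,

$$
h(d)=4e^{-d}+\frac{2j\ell}{\pi d}+o\big(e^{-d}+|j|/d\big).
$$

For $j<0$, every width beyond $(1+o(1))\ln(1/|j|)$ is stable.

We now turn to arbitrary kernels. An irregular kernel has no usable asymptotic form, so we select a width at which it dominates its own earlier tail.

*Proof of Theorem 1, part 1.* Let $e_\beta(x)=(1+x)^{-2}e^{-\beta x}$. Fix a small $a\le1/5$ and take $\|J\|<a$. If $m<ae_\beta$ everywhere, then

$$
M_\beta\le\sum_{k\ge0}e^{\beta(k+1)}m(k)<5a\le1,
$$

contrary to the hypothesis. So there is a first point $d_1$ with $m(d_1)=ae_\beta(d_1)$. It tends to infinity as $\|J\|\to0$.

Let $d$ maximize $m$ on $[d_1,\infty)$, and put $W=\max\{ae_\beta,\,m(d)\}$. Then $m\le W$, $W(0)=a$ and $W(d)=m(d)$. The slow-decay condition in (4) holds with $b=(1+\beta)/2$ and $C_0=C_0(\beta)$. Since $\sum_{0\le k\le x}e_\beta(k)e_\beta(x-k)\le Ce_\beta(x)$, we also have

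$$
\int_0^x|J(s)|W(x-s)\,ds\le\|J\|m(d)+Ca\sum_{0\le k\le x}\big(ae_\beta(k)+m(d)\big)e_\beta(x-k)\le CaW(x).
$$

Thus $W$ is an envelope with $\theta=Ca$.

Because $J\le0$ and $R>0$, we have $-\frac14(J*R)(d)\ge c_1m(d)$ with an absolute constant $c_1>0$. Choose $a$, and then $\varepsilon$, so that the $o(1)$ factor in (7) is below $c_1/2$. Then

$$
h'(d)\ge\tfrac12c_1m(d)-Ce^{-d}.
$$

This is positive for small $\varepsilon$, because $m(d)e^d\ge ae_\beta(d)e^d\to\infty$. It follows also that $e^{-d}\le C\|J\|$. Theorem 2, applied to the widths near $d$, completes the proof. ∎

In the setting of the corollary, (5) gives these LS the speed $c\sim\frac32\int JQ<0$, so they do travel.

*Proof of Theorem 1, part 2.* Constants now depend only on $\beta$ and $h_0$. Note that $\|J\|$ and $\int s|J|$ are at most $\varepsilon$. By the symmetry $(u,h)\to(-u,-h)$ we may assume $u_b<0$. We have $f'(u_b)\le-k^2$ with $k=k(h_0)>0$.

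*(a) A priori bounds.* Evaluating the equation at extrema of $u$ gives $|u|\le2$ and $u\ge u_b-C\varepsilon$. The function $v=u-u_b$ solves

$$
-v''-cv'-f'(u_b)v=q_1v+\mathcal Jv,\qquad q_1(\pm\infty)=0.
$$

For every $c$, the left side has a positive Green function of integral at most $k^{-2}$. Split $q_1$ into a compactly supported part and a small part. A Neumann series then gives $v\in L^1\cap L^\infty$, and so $v\in H^2$.

Pairing the equation with $u'$ gives $c\|u'\|_2^2=-\langle u',\mathcal Ju\rangle$. Since $\|\mathcal Ju\|_2\le\varepsilon\|u'\|_2$, we get $|c|\le\varepsilon$. Consequently $\|u\|_{C^2}\le C$. Also, $V=f'(u)-f'(u_b)$ is integrable.

*(b) A Jost function.* For $\lambda\ge0$, let $\nu\ge k/2$ be the unique positive root of

$$
\nu^2+c\nu+f'(u_b)+\int J(s)(e^{-\nu s}-1)\,ds=\lambda.
$$

With $\phi=e^{\nu x}y$, the equation $L\phi=\lambda\phi$ becomes

$$
(\partial_x+2\nu+c-\tilde J*)\,y'=-Vy,\qquad\tilde J(x)=\int_x^\infty J(s)e^{-\nu s}ds\quad(x>0).
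$$

We have $\int e^{\nu x}|\tilde J|\le\varepsilon$. By a Neumann series, the operator in parentheses has a fundamental solution $T$, supported in $x\ge0$, with $\int e^{\nu x}|T|\le2/\nu$. Put $\Theta(x)=\int_{-\infty}^xT$. The Volterra equation

$$
y=1-\Theta*(Vy)
$$

has a unique bounded solution, continuous in $\lambda$ in the supremum norm. Let $\phi_\lambda=e^{\nu x}y$ and $\Delta(\lambda)=y(+\infty)$. Since $|\Theta|\le2/\nu$, we have $\Delta(\lambda)\to1$ as $\lambda\to\infty$.

The function $\mathcal G=e^{\nu x}(\Theta-\Theta(\infty))$ is an integrable fundamental solution of $L-V-\lambda$, with $|\mathcal G|\le C\min(1,e^{\nu x})$. The Volterra equation reads

$$
\phi_\lambda=\Delta(\lambda)e^{\nu x}-\mathcal G*(V\phi_\lambda),
$$

while every bounded solution satisfies $\phi=-\mathcal G*(V\phi)$.

For large $X$, the map $\phi\mapsto\mathcal G*(1_{|x|>X}V\phi)$ is a contraction in both norms $\sup|\phi|$ and $\sup e^{-\nu x}|\phi|$. So a solution of $\phi=-\mathcal G*(V\phi)$ that is finite in one norm is finite in the other. It follows that every zero of $\Delta$ is an eigenvalue, and that $u'$ is a nonzero multiple of $\phi_0$.

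*(c) Solutions have no double zeros.* This step uses $\beta>1$, in the spirit of the theory of small delays [10]. Suppose that, on a left half-line,

$$
\phi''+c\phi'+q\phi+J*\phi=0,\qquad|1-q|\le1+\beta,
$$

and that $(\phi,\phi')$ is asymptotic at $-\infty$ to a nonzero multiple of $e^{\nu x}(1,\nu)$. We claim that, on this half-line,

$$
\rho:=\sqrt{\phi^2+\phi'^2}>0,\qquad|J*\phi|\le\varepsilon\rho. \tag{15}
$$

Near $-\infty$ we have $|J*\phi|\le2\varepsilon\rho$. As long as this holds, the identity

$$
\rho\rho'=(1-q)\phi\phi'-c\phi'^2-\phi'\,J*\phi
$$

gives $\rho'\ge-(\frac{1+\beta}2+3\varepsilon)\rho\ge-\beta\rho$. Hence $\rho(x-s)\le e^{\beta s}\rho(x)$, and so $|J*\phi|\le M_\beta\rho\le\varepsilon\rho$. Continuity proves the claim.

On any left half-line where $|u|\le1+C\varepsilon$, the claim applies to $u-u_b$ and to $u-u(\cdot-s)$ for $s>0$. It also applies to $\phi_\lambda$ for $0\le\lambda\le\lambda_0:=(\beta-1)/2$.

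*(d) The LS has a single hump.* Let $a_1$ be the first zero of $u'$, and put $u_1=u(a_1)$. Up to $a_1$ the profile is monotone, so $|\mathcal Ju|\le\varepsilon|u-u_b|$. The sign of $u''(a_1)$ then gives

$$
u_1^2+u_1u_b+u_b^2\le1+2\varepsilon.
$$

Since $3u_b^2\ge1+2k^2$, the difference $u_1-u_b$ is bounded below by a positive constant. Multiplying the profile equation by $u'$ and integrating up to $a_1$ gives

$$
(u_1+u_b)^2+2u_b^2=2+O(\varepsilon).
$$

These two relations imply $u_b^2\le1+C\varepsilon$ and $u_1^2\le u_b^2+C\varepsilon$. Thus (15) is available as long as $u\le u_1$.

Suppose that $u'$ has a next zero $a_2$, and put $u_2=u(a_2)$. Zeros of $u'$ are simple by (15), so $a_2$ is a strict minimum. If $u_2\le u_b$, then (15) for $u-u_b$ gives

$$
u''(a_2)\le-(k^2-2\varepsilon)|u_2-u_b|<0,
$$

which is impossible. Hence $u_2>u_b$. As $u\to u_b$, there is a first point after $a_2$ where $u$ equals $u_1$ or $u_2$.

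Consider the last monotone piece before this point. If it ends at $u_1$, compare it with the piece on $(-\infty,a_1]$. If it ends at $u_2$, compare it with the piece on $[a_1,a_2]$. At its starting level the later piece has zero slope and the earlier one does not. At its final level the earlier piece has zero slope. So the two slopes agree at some level. Then $u-u(\cdot-s)$ has a double zero for some $s>0$, contradicting (15).

Therefore $u'$ has exactly one zero, and (15) holds on the whole line.

*(e) A positive eigenvalue.* Suppose that $\Delta$ has no positive zero. Then $\Delta>0$ on $(0,\infty)$. For $0<\lambda\le\lambda_0$, the function $\phi_\lambda$ has simple zeros and is positive near $\pm\infty$, locally uniformly in $\lambda$. Its number of zeros is therefore even and constant. This number is not zero, because $\phi_0$ changes sign.

Let $z_1<z_2$ be the first two zeros of $\phi=\phi_{\lambda_0}$. By (d), $u'$ has no zero inside one of the intervals $(-\infty,z_1)$ and $(z_1,z_2)$. All integrals below are over that interval. With $q=f'(u)-j$, the equation for $\phi$ and (15) give

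$$
\int(\phi'^2-q\phi^2)+\lambda_0\int\phi^2\le\varepsilon\int(\phi^2+|\phi\phi'|). \tag{16}
$$

In particular, $\int\phi'^2\le C\int\phi^2$.

Put $\Pi=u''/u'$. By (15) for $u'$, we have $|\Pi'+\Pi^2+q|\le2\varepsilon(1+|\Pi|)$. The product $\Pi\phi^2$ vanishes at both ends, since zeros of $u'$ are simple and $\Pi$ is bounded at $-\infty$. Integration by parts (Picone's identity) gives

$$
\int(\phi'^2-q\phi^2)\ge\int(\phi'-\Pi\phi)^2-2\varepsilon\int(1+|\Pi|)\phi^2\ge-C\varepsilon\int\phi^2,
$$

where we used $|\Pi|\phi^2\le|\phi'-\Pi\phi||\phi|+|\phi\phi'|$. With (16), this yields $\lambda_0\le C\varepsilon$, which is false for small $\varepsilon$. ∎

*Proof of Theorem 1, part 3.* This is the usual argument for order-preserving systems [11]. For $J\ge0$, Eq. (2) obeys the comparison principle. If $u$ were stable, the solution starting from $\max\{u,u(\cdot+s)\}$, with $s\neq0$ small, would converge to a translate lying above both functions. A nonconstant function with equal limits at $\pm\infty$ cannot lie below a different translate of itself. This forces $s=0$, a contradiction. ∎

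Theorem 1 is uniform in the kernel, so it also locates the onset of stable LS for rapidly decaying kernels of long range $\ell$. For a constant kernel on $[0,\ell]$, $\ln(M_\beta/|j|)\sim\beta\ell$. For a kernel proportional to $e^{-s^2/2\ell^2}$, $\ln(M_\beta/|j|)\sim\beta^2\ell^2/2$. Let $\beta$ tend to $1$ from both sides. The infimum $j_c$ of the strengths $|j|$ that admit a stable LS with $|h|\le h_0$ is then positive, and as $\ell\to\infty$,

$$
\ln j_c\sim-\ell\quad\text{(bounded support)},\qquad\ln j_c\sim-\ell^2/2\quad\text{(Gaussian)}.
$$

Finally, consider the Raman form $J=j_0e^{-\alpha s}\sin\omega s$ with $\omega>0$, in the reduced description of a cavity near the onset of bistability [5,6]. For $\alpha>1$, part 2 of Theorem 1 excludes stable LS at weak coupling, although the kernel oscillates. For $0<\alpha<1$, the envelopes of the exponential kernel apply. With $z=\alpha-i\omega$, the argument for (14) gives

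$$
h(d)=4e^{-d}+j_0\operatorname{Im}\frac{A(z)e^{-zd}}{z}+o\big(e^{-d}+|j_0|e^{-\alpha d}\big),
$$

together with the corresponding formula for $h'$. Since $A(z)\ne0$, there are constants $C_1,c_2>0$ such that the oscillating term dominates for $C_1\ln(1/|j_0|)\le d\le c_2/|j_0|$. In each period $2\pi/\omega$ of this range, $h$ has a zero with $h'>0$. For either sign of $j_0$, at least a constant times $1/|j_0|$ distinct stable LS therefore coexist at the Maxwell point $h=0$.

In conclusion, a weak delayed response of one sign stabilizes traveling LS when it is negative and its memory outlasts the tail of a front. It cannot do so when it is positive or its memory is shorter. The interaction law (7) gives the widths and the stability of these structures, and (5) gives their speed. Our results concern Eq. (1). They do not cover the borderline rate $\sigma=\sqrt{2\mu/D}$, fields arbitrarily close to the limits of bistability, strong negative coupling, or the full Lugiato–Lefever equation.
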